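\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title{Counting Rainbow Arithmetic Progressions in 3-Coloured Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An arithmetic progression is rainbow if its terms all have different colours. Let $f(n)$ be the least possible number of rainbow 3-term progressions in a 3-colouring of $\{1,\dots,3n\}$ which uses each colour $n$ times. Jungi\'c, Licht, Mahdian, Ne\v{s}et\v{r}il and Radoi\v{c}i\'c conjectured in 2003 that $f(n)=\Omega(n)$.

We prove this conjecture, and show that in fact $f(n)=\Theta(n^2)$. More generally, if $N$ is large and each colour has density at least $1/6+\varepsilon$ in $\{1,\dots,N\}$, then there are at least $c\varepsilon^4(\log(1/\varepsilon))^{-3}N^2$ rainbow 3-term progressions. The constant $1/6$ cannot be lowered, and the exponent $4$ cannot be lowered below $2$.
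\end{abstract}

\section{Introduction}

In 2004, Axenovich and Fon-Der-Flaass \cite{AF} proved the following rainbow counterpart of Roth's theorem.

\begin{theorem}\label{af}
Suppose $[m]$ is coloured with three colours, each of which is used more than $(m+4)/6$ times. Then there is an arithmetic progression of length three whose terms have three different colours.
\end{theorem}

Here $[m]$ stands for $\{1,2,\dots,m\}$. We call such a progression a \emph{rainbow 3-AP}, and we count progressions as sets, so that their common differences are positive. Theorem~\ref{af} followed a result of Jungi\'c and Radoi\v{c}i\'c \cite{JR}, who found a rainbow 3-AP in every 3-colouring of $[3n]$ that is \emph{equinumerous}, meaning that each colour is used $n$ times.

Varnavides \cite{V} showed that a dense subset of $[N]$ contains not just one 3-term progression, but a positive proportion of all of them. It is natural to ask whether rainbow progressions behave in the same way. Let $f(n)$ be the least number of rainbow 3-APs in an equinumerous 3-colouring of $[3n]$. The result of \cite{JR} says that $f(n)\ge1$, and Jungi\'c, Licht (Fox), Mahdian, Ne\v{s}et\v{r}il and Radoi\v{c}i\'c \cite{JLMNR} conjectured that $f(n)=\Omega(n)$. We know of no earlier lower bound for $f(n)$ which tends to infinity. For the opposite problem, of maximising the number of rainbow progressions, see \cite{JLMNR} and \cite{PS}.

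We make three remarks about this question. Firstly, it is particular to length three. For every $k\ge4$ there are arbitrarily long intervals with an equinumerous $k$-colouring containing no rainbow progression of length $k$ \cite{AF,CJR}.

Secondly, it is much easier in $\Z/N\Z$ with $N$ odd. There, any two terms of a random 3-term progression are independent and uniform. By inclusion--exclusion, the probability that it is rainbow in an equinumerous colouring is twice the probability that it is monochromatic (see Cameron, Cilleruelo and Serra \cite{CCS}), so Varnavides's theorem applies. In an interval the terms are neither independent nor uniform, and this identity is lost.

Thirdly, Varnavides's own argument does not carry over as it stands. It averages over all short subprogressions, and uses the fact that a dense set is dense on many of them. We need three sets to be dense on the same subprogression. If $[N]$ is coloured in three blocks, this fails on every subprogression that spans less than a third of $[N]$. If it is coloured by residues mod 3, this fails whenever the common difference is a multiple of 3.

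In this paper we prove the conjecture and determine the order of $f(n)$. In Section~\ref{finding} we show that $f(n)=\Theta(n^2)$, and that there are quadratically many rainbow 3-APs as soon as each colour has density at least $1/6+\varepsilon$. The constant we obtain is $\varepsilon^{4+o(1)}$. In Section~\ref{nearsixth} we show that it cannot be larger than $\frac92\varepsilon^2$, and in Section~\ref{equi} we show that $f(n)\le n^2/4+O(n)$. The correct power of $\varepsilon$ and the correct constant for $f(n)$ are left open.

\section{Finding many rainbow progressions}\label{finding}

We begin by describing the plan. We will construct a family of about $N^2$ progressions of bounded length in $[N]$, with two properties. One is that no two members share a 3-term progression. The other is that, however $[N]$ is coloured, most members contain each colour in nearly the same proportion as $[N]$ does. Theorem~\ref{af} then gives a different rainbow 3-AP in each such member.

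The two colourings in our third remark suggest what the family should be. Its members should run from one end of $[N]$ to the other, and their common differences should have no small prime factors. The large sieve will show that there are no further obstructions. Common differences with no small prime factors were used by Conlon, Fox and Sudakov \cite{CFS} to find long rainbow progressions, and Lemma~\ref{disjoint} below is a form of their observation.

Fix an integer $M\ge1000$, let $N$ be large in terms of $M$, and put $Q=N/M$. Let $D$ be the set of integers $d$ with $Q/2<d\le Q$ all of whose prime factors exceed $M$. For $d\in D$ and $a\in\Z/d\Z$, we call the set
\[ P(a,d)=\{x\in[N]: x\equiv a \pmod d\} \]
a \emph{sample}, and we write $\PP$ for the family of all samples. Since $M\le N/d<2M$, every sample $P$ is an arithmetic progression with
\begin{equation}\label{length}
M\le|P|\le2M.
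\end{equation}
In particular, different pairs $(a,d)$ give different samples. All logarithms are natural.

\begin{lemma}\label{many}
If $N$ is sufficiently large in terms of $M$, then $|\PP|\ge Q^2/(8\log M)$.
\end{lemma}

\begin{proof}
Having no prime factor up to $M$ is a periodic condition, whose period depends only on $M$. So as $N\to\infty$ we have
\[ |D|=(1+o(1))\,\frac Q2\prod_{p\le M}\Bigl(1-\frac1p\Bigr). \]
The explicit form of Mertens's theorem in \cite{RS} states that the product is greater than $e^{-\gamma}(1-(\log M)^{-2})/\log M$, where $\gamma$ is Euler's constant. For $M\ge1000$ this exceeds $0.54/\log M$. Hence $|D|\ge Q/(4\log M)$ for large $N$. Each $d\in D$ contributes $d>Q/2$ samples.
\end{proof}

\begin{lemma}\label{disjoint}
Every 3-term progression in $[N]$ is contained in at most one sample.
\end{lemma}

\begin{proof}
Suppose $\{x,x+h,x+2h\}\subset P(a,d)$ with $h>0$. Then $h=jd$ for some positive integer $j$, and (\ref{length}) gives $2j\le2M-1$. So every prime factor of $j$ is at most $M$, while every prime factor of $d$ exceeds $M$. Therefore $d$ is the product, with multiplicity, of the prime factors of $h$ that exceed $M$. Thus $h$ determines $d$, and then $x$ determines $a$.
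\end{proof}

It remains to show that samples are usually representative. Write $e(\theta)=e^{2\pi i\theta}$. We use the large sieve inequality in the following form, due to Montgomery and Vaughan \cite{MV}.

\begin{theorem}\label{sieve}
Let $F:[N]\to\mathbb{C}$, and let $S(\theta)=\sum_{x\in[N]}F(x)e(\theta x)$. For every $R\ge1$,
\[ \sum_{q\le R}\ \sum_{\substack{1\le h\le q\\ \gcd(h,q)=1}}|S(h/q)|^2\le(N+R^2)\sum_{x\in[N]}|F(x)|^2. \]
\end{theorem}

The next calculation follows the usual proof of the Barban--Davenport--Halberstam theorem \cite[Chapter 29]{Dav}. In that proof the small moduli need separate information about the set being studied. We have no such information, but we do not need any, because elements of $D$ have no small divisors other than 1.

\begin{lemma}\label{variance}
Let $A\subset[N]$ have size $\alpha N$. Then
\[ \sum_{P\in\PP}\bigl(|A\cap P|-\alpha|P|\bigr)^2\le\frac{5N^2}{M}. \]
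\end{lemma}

\begin{proof}
Let $F=1_A-\alpha$ on $[N]$, and define $S$ as in Theorem~\ref{sieve}. Then $S(0)=0$ and $\sum_x|F(x)|^2=\alpha(1-\alpha)N\le N/4$. Put
\[ T(q)=\sum_{\substack{1\le h\le q\\ \gcd(h,q)=1}}|S(h/q)|^2, \]
so that $T(1)=0$. We apply Parseval's identity in $\Z/d\Z$, and then write each fraction $h/d$ in its lowest terms. This gives
\[ \sum_{a\in\Z/d\Z}\Bigl(\sum_{x\in P(a,d)}F(x)\Bigr)^2=\frac1d\sum_{h=1}^{d}|S(h/d)|^2=\frac1d\sum_{q\mid d}T(q). \]
Now sum over $d\in D$. Any divisor $q>1$ of an element of $D$ satisfies $M<q\le Q$. Such a $q$ has at most $Q/q$ multiples $d\in D$, and each of them has $1/d<2/Q$. Therefore
\begin{equation}\label{reduced}
\sum_{P\in\PP}\bigl(|A\cap P|-\alpha|P|\bigr)^2\le2\sum_{M<q\le Q}\frac{T(q)}q.
\end{equation}
We cover the range of $q$ by intervals $(R,2R]$, where $R$ runs over those of the numbers $M,2M,4M,\dots$ that are less than $Q$. By Theorem~\ref{sieve},
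\[ \sum_{R<q\le2R}\frac{T(q)}q\le\frac{N+4R^2}{R}\cdot\frac N4. \]
The sum of $1/R$ over these values of $R$ is at most $2/M$, and the sum of $R$ is at most $2Q=2N/M$. So the right-hand side of (\ref{reduced}) is at most
\[ 2\cdot\frac N4\Bigl(\frac{2N}M+\frac{8N}M\Bigr)=\frac{5N^2}M. \qedhere \]
\end{proof}

Given a colouring of $[N]$, we say that a sample $P$ is \emph{$\eta$-typical} if the density of every colour in $P$ is within $\eta$ of its density in $[N]$.

\begin{proposition}\label{typical}
Let $\eta>0$, let $r$ be a positive integer, and suppose $M\ge80r\eta^{-2}\log M$. If $N$ is sufficiently large in terms of $M$, then every $r$-colouring of $[N]$ has at least $N^2/(16M^2\log M)$ samples that are $\eta$-typical.
\end{proposition}

\begin{proof}
Let $A$ be a colour class, of size $\alpha N$. If the density of $A$ in a sample $P$ is not within $\eta$ of $\alpha$, then (\ref{length}) shows that $P$ contributes more than $\eta^2M^2$ to the sum in Lemma~\ref{variance}. Adding over the $r$ colours, the number of samples that are not $\eta$-typical is at most
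\[ \frac{5rN^2}{\eta^2M^3}=\frac{5rQ^2}{\eta^2M}\le\frac{Q^2}{16\log M}. \]
By Lemma~\ref{many}, at least $Q^2/(16\log M)$ samples remain.
\end{proof}

We can now prove the conjecture. The colouring does not need to be equinumerous, so we state the result for all densities above $1/6$.

\begin{theorem}\label{main}
Let $0<\varepsilon\le1/6$. There is an $N_0=N_0(\varepsilon)$ with the following property. If $N\ge N_0$ and $[N]$ is coloured with three colours, each used at least $(1/6+\varepsilon)N$ times, then the number of rainbow 3-APs is at least
\[ 10^{-11}\,\frac{\varepsilon^4}{(\log(1/\varepsilon))^3}\,N^2. \]
\end{theorem}

\begin{proof}
Put $\ell=\log(1/\varepsilon)$ and $M=\lceil10^4\varepsilon^{-2}\ell\rceil$. Since $\ell\ge\log6>1.79$, we have $1000\le M\le2\cdot10^4\varepsilon^{-2}\ell$ and
\[ \log M\le10+2\ell+\log\ell\le10\ell. \]
Hence $M\ge960\varepsilon^{-2}\log M$, and we may apply Proposition~\ref{typical} with $r=3$ and $\eta=\varepsilon/2$.

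Let $P$ be an $(\varepsilon/2)$-typical sample, and let $m=|P|$. Each colour is used at least $(1/6+\varepsilon/2)m$ times on $P$. This is more than $(m+4)/6$, because $\varepsilon m/2\ge\varepsilon M/2>2/3$. The increasing bijection from $[m]$ to $P$ is affine, so it takes arithmetic progressions to arithmetic progressions. Pulling the colouring back to $[m]$ and applying Theorem~\ref{af}, we find a rainbow 3-AP inside $P$.

By Lemma~\ref{disjoint}, different samples give different rainbow 3-APs. So their number is at least
\[ \frac{N^2}{16M^2\log M}\ge\frac{N^2}{16\,(2\cdot10^4\varepsilon^{-2}\ell)^2\cdot10\ell}\ge10^{-11}\varepsilon^4\ell^{-3}N^2. \qedhere \]
\end{proof}

\begin{corollary}\label{conjecture}
There is a constant $c>0$ such that $f(n)\ge cn^2$ for all $n\ge1$. Hence $f(n)=\Theta(n^2)$.
\end{corollary}

\begin{proof}
For $3n\ge N_0(1/6)$, apply Theorem~\ref{main} with $\varepsilon=1/6$. For the finitely many remaining $n$ we have $f(n)\ge1$ by \cite{JR}, so it is enough to decrease $c$. The upper bound holds because $[3n]$ contains only $O(n^2)$ progressions of length three.
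\end{proof}

\section{Construction for densities close to $1/6$}\label{nearsixth}

We now show that the constant in Theorem~\ref{main} has to tend to zero at least as fast as $\varepsilon^2$. Fix $0<\varepsilon\le1/15$, and let $N$ be large.

\subsection{The colouring}

Given an integer $L\le N/2$, we colour $[N]$ as follows:
\begin{itemize}
\item the even numbers $x\le L$ are red;
\item the odd numbers $x>N-L$ are blue;
\item all other numbers are green.
\end{itemize}
When $L$ is close to $N/3$, this is essentially one of the rainbow-free colourings in \cite{JLMNR}. We take $L=\lceil(1/3+2\varepsilon)N\rceil+1$. Red and blue are each used at least $(L-1)/2$ times, and green at least $N-L-1$ times. So every colour has density at least $1/6+\varepsilon$.

\subsection{Proof there are few rainbow 3-APs}

The first and last terms of a 3-term progression have the same parity, so they cannot be one red and one blue. In a rainbow 3-AP, the red term $x$ and the blue term $y$ are therefore adjacent. As $x<y$, the green term is either $2y-x$, which must be at most $N$, or $2x-y$, which must be at least 1.

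Write $x=L-u$ and $y=N+1-L+v$, where $u,v\ge0$, and put $K=3L-N-2$. The two cases require
\[ u+2v\le K\qquad\text{and}\qquad 2u+v\le K \]
respectively. Each inequality defines a triangle of area $K^2/4$, and the parities of $u$ and $v$ are prescribed. So each has $K^2/16+O(N)$ admissible solutions. Since $K=6\varepsilon N+O(1)$, the number of rainbow 3-APs is at most
\[ \tfrac92\varepsilon^2N^2+O(N). \]

If we take $L=\lfloor N/3\rfloor$ instead, then $K<0$ and there are no rainbow 3-APs at all, although every colour is used at least $N/6-1$ times. So the threshold $1/6$ in Theorem~\ref{main} cannot be lowered.

\section{Construction for equinumerous colourings}\label{equi}

\subsection{The colouring}

We colour $[3n]$ as follows:
\begin{itemize}
\item the numbers $x$ with $n<x\le2n$ are green;
\item all other even numbers are red;
\item all other odd numbers are blue.
\end{itemize}
If $n$ is even, this is equinumerous. If $n$ is odd, it becomes so when we recolour the number 1 red. That affects only $O(n)$ progressions, so we may ignore it in the count below.

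\subsection{Proof that $f(n)\le n^2/4+O(n)$}

By the same parity argument as before, the green term of a rainbow 3-AP is either its first or its last term. Suppose it is the last. Then the progression is $\{y-h,y,y+h\}$, where $h$ is odd and
\[ 1\le y-h,\qquad y\le n,\qquad y+h>n. \]
Conversely, these conditions imply $y+h<2n$, so they always give a rainbow 3-AP. For each odd $h<n$ there are $\min(h,n-h)$ choices of $y$, which makes $n^2/8+O(n)$ progressions in total. The reflection $x\mapsto3n+1-x$ shows that equally many have their green term first. Therefore $f(n)\le n^2/4+O(n)$.

The interval $[3n]$ contains $9n^2/4+O(n)$ progressions of length three. So about $1/9$ of them are rainbow in this colouring, compared with about $2/9$ in a random one. The constant in Corollary~\ref{conjecture} is far smaller than this, and we do not know whether $1/9$ is the least possible proportion.

\end{document}
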